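# Uniform resolvent estimates and eigenvalue bounds for rough, long range non-trapping metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillarmou, Hassell and Krupchyk proved uniform Schatten class resolvent estimates on non-trapping manifolds whose metric is smooth and has a complete conic expansion at infinity. We prove the same estimates, for all exponents and all energies, assuming only scale invariant bounds on two derivatives of the metric, uniform convexity of the ends, and a summability condition on the radial components. The metric need not converge to a cone. On $\mathbb R^n$ the result covers all non-trapping long range $C^{1,1}$ metrics. Keller and Lieb–Thirring type bounds for complex potentials follow. Examples show that the regularity, the bound on second derivatives and the uniformity of the convexity cannot be relaxed.

## 1. Introduction and statement of results

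This paper asks how much regularity, and how much structure at infinity, a metric needs for the Euclidean uniform resolvent estimates to survive. We first recall these estimates and then describe our class of metrics.

### 1.1. The Euclidean and asymptotically conic cases

Throughout, $n\ge3$, $d=n-1$, and $\Delta_g\ge0$ is the Laplacian. We write $\mathcal C_q$ for the Schatten classes. Unless stated otherwise,
$$\frac n2\le p\le\frac{n+1}2,\qquad q=\frac{p(n-1)}{n-p}.$$
The estimate in question is
$$\|W_1(\Delta_g-z)^{-1}W_2\|_{\mathcal C_q}\le C|z|^{-1+\frac n{2p}}\|W_1\|_{L^{2p}}\|W_2\|_{L^{2p}},\qquad z\in\mathbb C\setminus[0,\infty).\tag{1.1}$$
On Euclidean space, the operator norm version is due to Kenig, Ruiz and Sogge [KRS], and Frank [F] used it to bound eigenvalues for complex potentials. The Schatten class version, which controls sums of eigenvalues, is due to Frank and Sabin [FS].

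Building on [GHS, GH], Guillarmou, Hassell and Krupchyk [GHK, Theorem 2] proved (1.1) for smooth non-trapping metrics that equal $dr^2+r^2h$ near infinity, where $h$ is smooth in $1/r$ up to $1/r=0$. Their proof uses a complete asymptotic description of the resolvent kernel. It does not apply to a general perturbation of the Euclidean metric of size $|x|^{-\epsilon}$, nor to metrics with two derivatives.

### 1.2. Admissible manifolds

Let $M$ be a connected manifold with a metric $g$ of class $C^{1,1}_{\rm loc}$. Assume that, outside a relatively compact set, $M=[r_0,\infty)_r\times N_y$, where $(N,h_0)$ is a smooth closed Riemannian manifold, and that there
$$g=dr^2+r^2h(r)+k.$$
Here $h(r)$ is a metric on $N$, and $k$ is a symmetric tensor, whose components we take in the coframe $dr,\ r\,dy_j$. In a fixed finite atlas of $N$ put $|f|_2=\sum_{i+j\le2}|(r\partial_r)^i\partial_y^jf|$. We call $(M,g)$ *admissible* if, for some $C$ and $0<c\le1$,

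* **(H1)** $C^{-1}h_0\le h(r)\le Ch_0$ and $|h|_2\le C$;
* **(H2)** $\partial_r(r^2h)\ge c\,r\,h$;
* **(H3)** $\sum_j\sup_{2^j\le r\le2^{j+1}}|k|_2<\infty$.

The manifolds of [GHK] are admissible. However, $h(r)$ need not have a limit: $h=(2+\sin\log r)h_0$ is allowed. The geodesic flow is locally Lipschitz. We call $g$ *non-trapping* if every geodesic tends to infinity in both directions.

### 1.3. Main results

**Theorem 1.** *The estimate (1.1) holds on every admissible non-trapping manifold, for all $p\in[\frac n2,\frac{n+1}2]$. In particular, it holds for every non-trapping $C^{1,1}$ metric on $\mathbb R^n$ such that*
$$\sum_{j\ge0}\ \sup_{|x|\sim2^j}\big(|g-I|+|x||\partial g|+|x|^2|\partial^2g|\big)<\infty.\tag{1.2}$$

The next two results extend Theorems 3–6 of [GHK]. In both, $(M,g)$ is admissible and non-trapping, and the constants depend on it.

**Theorem 2.** *For $1\le p\le\frac{n+1}2$ and $0<a<b$,*
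$$\|W_1\mathbf 1_{[a,b]}(\sqrt{\Delta_g})W_2\|_{\mathcal C_q}\le C\|W_1\|_{L^{2p}}\|W_2\|_{L^{2p}}\int_a^b\lambda^{-1+\frac np}\,d\lambda .$$

**Theorem 3.** *The eigenvalue bounds of [GHK, Theorems 4–6] hold on $(M,g)$. In particular, let $V\in L^p$ be complex valued, with $\frac n2<p\le\frac{n+1}2$. Then every eigenvalue $E$ of $\Delta_g+V$ satisfies $|E|^{p-n/2}\le C\|V\|_{L^p}^p$. The eigenvalues outside $[0,\infty)$, counted with algebraic multiplicity, satisfy*
$$\sum_j\frac{\operatorname{dist}(E_j,[0,\infty))}{|E_j|^{(1-\epsilon)/2}}\le C\|V\|_{L^p}^{\frac{(1+\epsilon)p}{2p-n}}\qquad\text{if }\epsilon\ge0\text{ and }\epsilon>\frac{p(2n-1)-n^2}{n-p}.$$

Our hypotheses are sharp in the following three respects.

**Theorem 4.** *There are metr/ics $dr^2+r^2h(r)$ on $\mathbb R^n$ without trapped geodesics for which (1.1) fails, even in operator norm, of each of the following kinds.*

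1. *The metric is Euclidean outside a compact set and belongs to $C^{1,\alpha}$ for every $\alpha<1$. The estimate fails for $p=\frac{n+1}2$.*
2. *The metric is smooth, $h$ tends to the round metric together with its first derivatives $r\partial_r,\partial_y$, and $|h|_2\le C+\Omega(r)$, where $\Omega(r)\to\infty$ is any prescribed positive function. The estimate fails for $p=\frac{n+1}2$.*
3. *The metric is smooth, (H1) holds, and $\partial_r(r^2h)>0$. The estimate fails for every $p$.*

**Remark 1.1.** To our knowledge, Theorem 1 is new even in operator norm and for smooth long range metrics on $\mathbb R^n$. Condition (1.2) is the one under which Tataru [T] and Metcalfe and Tataru [MT] construct global parametrices for the Schrödinger and wave equations. See [KT2] for Carleman estimates, and [BM] for Strichartz estimates on smooth long range conic manifolds. For $C^{1,1}$ metrics on compact manifolds, bounds on unit spectral clusters are due to Smith [Sm], and their Schatten class versions to Cuenin, Nguyen and Su [CNS]. Those bounds concern a single spatial scale, whereas the main difficulty here is to sum over infinitely many. Theorem 4(1) adapts an idea of Smith and Sogge [SS].

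**Remark 1.2.** Some hypothesis on trapping is necessary [GHS]. We do not know whether the summability in (H3) can be weakened to $|k|_2\to0$.

### 1.4. Outline of the paper

Section 2 reduces Theorem 1 to a weighted $L^2$ estimate and to the construction of a parametrix. Section 3 proves a Morawetz estimate, uniformly in the energy. Section 4 gives Schatten norm estimates for a model evolution; its key step, Lemma 4.3, shows that distant scales interact weakly. Section 5 reduces nearly radial waves to this model and proves the weighted estimate. The parametrix is built in Section 6. Sections 7 and 8 contain the proofs of Theorems 2–4.

## 2. Strategy of the proof of Theorem 1

### 2.1. Normalization and function spaces

Let $\nu_0>0$ be small, depending only on the data in (H1) and (H2). After shrinking the end and dilating $g$, we may assume that $r_0=1$ and that the sum in (H3) is at most $\nu_0$. Set $r=1$ on the rest of $M$. The one-dimensional Hardy inequality on the end and Poincaré's inequality on the rest give
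$$\|u/r\|\le C_0\|\nabla u\|.\tag{2.1}$$
Unmarked norms are $L^2$ norms. Put $\varrho_0=\min(1,1/(8C_0))$.

For $\lambda>0$ we work on $(M,\lambda^2g)$, whose radial function $\lambda r$ we again call $r$. This preserves (H1), (H2) and (2.1). Let
$$P=\Delta-1,\qquad \varrho=\max(\lambda,\varrho_0).$$
All implicit constants are independent of $\lambda$. Convolving the dyadic suprema of $|k|_2$ with $(\cosh\log r)^{-1/4}$ produces a smooth function $\nu$ on $[\varrho,\infty)$ such that
$$|k|_2\le\nu,\quad |r\nu'|\le\frac\nu4,\quad \nu_0\Big(\frac\varrho r\Big)^{1/4}\le\nu\le C\nu_0,\quad\int_\varrho^\infty\nu\,\frac{dr}r\le C\nu_0,\tag{2.2}$$
with $C$ absolute. In particular $1/r\lesssim\nu$. Let $\gamma=\nu/r$, extended continuously by a constant to $r\le\varrho$. Let $\chi$ be a cutoff at scale $\varrho$, equal to $0$ for $r\le\varrho$ and to $1$ for $r\ge2\varrho$.

On the end write the volume as $\mu\,dr\,dy$, where $dy$ is the volume of $h_0$. To a function $u$ we always associate $v=\mu^{1/2}u$, and $v'=\partial_rv$. With divergence taken with respect to $dr\,dy$,
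$$\tilde P:=\mu^{1/2}P\mu^{-1/2}=-\operatorname{div}g^{-1}d-1+V_0,\qquad V_0=O(r^{-2}).$$
Put $\Lambda=r^{-1}(1+\Delta_{h_0})^{1/2}$ and $\Lambda_0=\Lambda/(1+\Lambda)$. For $j=1,2$ define
$$\|u\|_{Y_j}^2=\int_M\gamma|u|^2+\int_\varrho^\infty\|\Lambda_0^{j/2}v\|^2\frac{dr}r,$$
$$\|u\|_{X_j}^2=\|u\|_{Y_j}^2+\int_M\gamma|\nabla u|^2+\int_\varrho^\infty\big(\|\Lambda_0^{j/2}v'\|^2+\|\Lambda v\|^2\big)\frac{dr}r .$$
The norm $X_2$ is the usual Morawetz norm. The stronger norms $X=X_1$ and $Y=Y_1$ measure half an angular derivative, as in Sugimoto's Euclidean smoothing estimate [Su]. The dual space $Y^*$ embeds in $L^2$.

### 2.2. Schatten norm estimates

Until Section 7, $W,W_1,W_2$ denote functions of $L^{2p}$ norm at most one. We use three standard facts.

**(S1)** If operators $T_j$ have boundedly overlapping input supports and boundedly overlapping output supports, then $\|\sum T_j\|_{\mathcal C_s}^s\lesssim\sum\|T_j\|_{\mathcal C_s}^s$. Since $q\ge p$, uniform bounds for $\|W_1T_jW_2\|_{\mathcal C_q}$, or for $\|WT_j\|_{\mathcal C_{2q}}$, pass to the sum.

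**(S2)** Macaev's theorem [GK, Chapter III]: for operators between $L^2$ spaces of vector valued functions of a real variable, multiplication of the kernel by $\mathbf 1_{t>s}$ is bounded on $\mathcal C_{2q}$.

**(S3)** If a kernel $T$ has bounded absolute row and column integrals, then $TW=W'B$ with $\|W'\|_{L^{2p}}+\|B\|_{L^2\to L^2}\lesssim1$. To see this, take $W'=(|T|\,|W|^2)^{1/2}$ and use the Cauchy–Schwarz inequality.

**Lemma 2.1.** *The operator $W:H^1\to L^2$ has $\mathcal C_{2q}$ norm $O(1)$.*

*Proof.* On $\mathbb R^n$ this follows from the Kato–Seiler–Simon inequality if $2p>n$, and from Cwikel's weak $\mathcal C_n$ inequality if $2p=n$ [Si, Chapter 4]. Our manifold is covered by a fixed number of uniformly bi-Lipschitz charts, using $(r,ry)$ on the end. There is a subordinate partition of unity with gradients $O(1/r)$, which is bounded on $H^1$ by (2.1). ∎

### 2.3. Strategy

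Theorem 1 follows from two propositions. In both, $u$ lies in the domain of $\Delta$.

**Proposition 2.2.** *Let $0<\varepsilon\le\min(1,1/\varrho)$ and $f=(P\mp i\varepsilon)u$. Then*
$$\text{(a)}\quad\|u\|_X\lesssim\|u\|_Y+\|f\|_{H^{-1}},\qquad\qquad\text{(b)}\quad\|u\|_X\lesssim\|f\|_{Y^*}.$$

**Proposition 2.3.** *There are operators $E,F$ such that $u=EPu+Fu$ and*
$$\|W_1EW_2\|_{\mathcal C_q}+\|WE\|_{\mathcal C_{2q}(Y^*,L^2)}+\|WF\|_{\mathcal C_{2q}(X,L^2)}\lesssim1.$$
*The values of $Ef$ on a compact set depend only on those of $f$ on a larger compact set.*

*Proof of Theorem 1.* By Lemma 2.1 and density, we may take the weights bounded and compactly supported. Let $R^\pm=(P\mp i\varepsilon)^{-1}$. For some $T$ depending on $W$,
$$WR^\pm=WE+WF_\varepsilon R^\pm,\qquad F_\varepsilon=F\pm i\varepsilon E\mathbf 1_{r\le T}.\tag{2.3}$$
Since $\mathbf 1_{r\le T}:X\to Y^*$ is bounded, $WF_\varepsilon$ obeys the bound for $WF$ once $\varepsilon$ is small, depending on $\lambda$ and $W$.

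By Proposition 2.2(b), $WR^\pm$ is then bounded in $\mathcal C_{2q}(Y^*,L^2)$. Taking adjoints, $R^\pm W_2$ is bounded in $\mathcal C_{2q}(L^2,Y)$. By Proposition 2.2(a) and Lemma 2.1, it is bounded in $\mathcal C_{2q}(L^2,X)$. A second use of (2.3) gives $\|W_1R^\pm W_2\|_{\mathcal C_q}\lesssim1$. For the original metric this says that
$$\limsup_{\varepsilon\to0}\|W_1(\Delta_g-\lambda^2(1\pm i\varepsilon))^{-1}W_2\|_{\mathcal C_q}\lesssim\lambda^{-2+n/p}.\tag{2.4}$$

Let $S$ be a finite rank operator with $\|S\|_{\mathcal C_{q'}}=1$. For $\operatorname{Im}\sigma>0$ consider
$$\sigma^{1-n/p}\cdot\sigma\operatorname{tr}\big(SW_1(\Delta_g-\sigma^2)^{-1}W_2\big).$$
The first factor takes values in a half-plane. The second is a linear combination of functions with this property, by the spectral theorem and the identity $\frac{2\sigma}{\lambda^2-\sigma^2}=\frac1{\lambda-\sigma}+\frac1{-\lambda-\sigma}$. Transferred to the disc, the product therefore lies in the Hardy spaces $H^s$, $s<\frac12$. Its boundary values are bounded by (2.4). By Smirnov's theorem [Du], it obeys the same bound everywhere. This proves (1.1). ∎

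## 3. Morawetz estimates at all energies

Let $u,f,\varepsilon$ be as in Proposition 2.2. The case $j=1$ of the next lemma is part (a) of that proposition.

**Lemma 3.1.** *For $j=1,2$ we have $\|u\|_{X_j}\lesssim\|u\|_{Y_j}+\|f\|_{H^{-1}}$.*

*Proof.* Since $|\nabla\gamma|\lesssim\gamma\lesssim1$, pairing the equation with $\gamma u$ bounds $\int\gamma|\nabla u|^2$.

Next pair the equation for $v$ with $\chi r^{-1}\Lambda_0^jv$, whose $H^1$ norm is $O(\|u\|_{X_j})$. Terms containing $k$, $V_0$ or $\chi'$ are controlled by the first step. Since $|\partial_r(r^{-1}\Lambda_0^j)|\lesssim r^{-1}\Lambda_0^j$, the radial part contributes at least
$$\int\chi\big(\tfrac12\|\Lambda_0^{j/2}v'\|^2-C\|\Lambda_0^{j/2}v\|^2\big)\frac{dr}r.$$
In the angular part write $\Lambda_0^j=1-(1-\Lambda_0^j)$ and use $\Lambda(1-\Lambda_0^j)\le2\Lambda_0$. This part contributes at least $\int\chi(C^{-1}\|\Lambda v\|^2-C\|\Lambda_0v\|^2)\,dr/r$. ∎

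Non-trapping is used only in the following lemma.

**Lemma 3.2.** *If $w\in H^2$ is supported in $r\le4\varrho$, then $\|w\|_{H^1}\lesssim\varrho\|Pw\|$.*

*Proof.* If $\lambda\le\varrho_0$, then $\|w\|\le\frac12\|\nabla w\|$ by (2.1), and the claim follows.

Suppose that it fails for $\lambda\ge\varrho_0$. In the original metric there are then $w_j$, supported in a fixed compact set, and $\hbar_j\to\hbar\ge0$, such that $\|w_j\|=1$ and $\|(\hbar_j^2\Delta_g-1)w_j\|=o(\hbar_j)$. If $\hbar>0$, a subsequence converges to a compactly supported eigenfunction. This contradicts unique continuation for Lipschitz coefficients.

If $\hbar=0$, take a semiclassical defect measure [Z, Chapter 5]. It is a compactly supported probability measure on $S^*M$, annihilated by the geodesic vector field. The usual proof of this fact extends to $C^1$ coefficients $a$ by approximation, because $\|[a,\operatorname{Op}_{\hbar_j}(b)]\|\le C_b\hbar_j\|a\|_{C^1}$. The vector field is Lipschitz, so the measure is invariant under the flow. This contradicts non-trapping. ∎

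**Lemma 3.3.** *We have $\|u\|_{X_2}^2+\varepsilon\|u\|_{H^1}^2\lesssim\mathcal D:=\|f\|_{Y^*}(\|u\|_X+\|f\|_{Y^*})$.*

*Proof.* The real and imaginary parts of $\langle f,u\rangle$ bound the second term. For the first we use a Carleman estimate with bounded weights, in the spirit of [CV, RT].

Let $C_1$, $C_2$ and $r_1/\varrho$ be large constants, chosen in this order. Take $\nu_0$ so small that $C_1\nu\le c/4$. Define $\omega,\phi$ by $\omega(\varrho)=1$, $\phi(\varrho)=0$ and
$$\kappa:=\frac{\omega'}\omega=\frac c{4r}\min\Big(1,\frac{r_1}r\Big)+\frac{C_1\nu}r,\qquad\phi'=\begin{cases}C_2\varrho^{-1}(\varrho/r)^{c/16},&r\le r_1,\\ \phi'(r_1)(r_1/r)^2,&r\ge r_1.\end{cases}$$
Both functions are bounded uniformly in $\lambda$, and $\kappa\le c/(2r)$.

Put $Z=\nabla r$, $\alpha=|\nabla r|^2$ and $w=e^\phi\chi v$. Then
$$e^\phi\tilde P(\chi v)=-\operatorname{div}g^{-1}dw-(1+\alpha\phi'^2)w+2\phi'Zw+V_1w,\tag{3.1}$$
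where $V_1=V_0+\alpha\phi''+\phi'\operatorname{div}Z$ and $\operatorname{div}Z=O(\nu/r)$. Our choices give
$$2|\phi'\phi''|\le\tfrac12\kappa(1+\phi'^2),\qquad|V_1|^2\ll\kappa(1+\phi'^2)(\kappa+\phi'),\tag{3.2}$$
where $\ll$ means that the ratio is as small as we wish. For $r\le r_1$ this follows from $\kappa\ge c/(4r)$ and $r\phi'\ge C_2$. For $r\ge r_1$ it follows from $\kappa\ge cr_1/(4r^2)$, since $\phi'(r_1)$ and $1/r_1$ are small. The term $\phi'\operatorname{div}Z$ is handled by $C_1$.

Multiply (3.1) by $2\omega Z\bar w$, take the real part and integrate. If $k=0$, the first two terms give
$$\int\Big(\omega'|w'|^2-\partial_r(\omega r^{-2}h^{ij})\,\partial_iw\,\partial_j\bar w+\big(\omega(1+\phi'^2)\big)'|w|^2\Big).$$
In general there is an additional error $O(\int\omega\nu r^{-1}Q)$, where $Q=|\nabla w|^2+(1+\phi'^2)|w|^2$. Its constant depends only on (H1), so it is absorbed when $C_1$ is large. The third term gives $4\int\omega\phi'|Zw|^2$. There is no contribution from infinity, since $w\in H^1$. By (H2) and (3.2),
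$$\int\omega\big(\kappa Q+r^{-3}|d_yw|^2\big)\le C\Big|\int\omega e^\phi\,\tilde P(\chi v)\,Z\bar w\Big|\le C\,C_2e^{2\phi(2\varrho)}\varrho^{-1}\|u\|_{H^1(r\le2\varrho)}^2+C'\mathcal D,\tag{3.3}$$
where $C$ is independent of $C_2$ and $r_1$. The first term on the right comes from $[\tilde P,\chi]$.

Lemma 3.2, applied to a cutoff of $u$, gives
$$\varrho^{-1}\|u\|^2_{H^1(r\le3\varrho)}\lesssim\varrho^{-1}\|u\|^2_{H^1(3\varrho\le r\le4\varrho)}+\mathcal D.$$
The left side of (3.3) controls $e^{2\phi(3\varrho)}\varrho^{-1}\|u\|^2_{H^1(3\varrho\le r\le4\varrho)}$, and $\phi(3\varrho)-\phi(2\varrho)\ge C_2/3$. For large $C_2$ the commutator term is therefore absorbed. Hence $\|u\|_{Y_2}^2\lesssim\mathcal D$, and Lemma 3.1 completes the proof. ∎

## 4. Schatten norm estimates for a model evolution

Let $I\subset[\delta^{-2},\infty)$ be an interval with left endpoint $t_0$. For $t\in I$ and $y,\theta\in\mathbb R^d$ consider a real symbol
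$$a=\text{const}+\tfrac12H(t)\theta\cdot\theta+b(t,y,\theta),$$
continuous in $t$. Assume that $K^{-1}\le\pm H\le K$ for one fixed sign, and that
$$|\partial_y^i\partial_\theta^jb|\le C_{ij}\,\delta^{3-\min(i,2)-j}\,t^{(i-2)_+/2}.\tag{4.1}$$
Here $i,j$ denote orders of differentiation. In particular,
$$|\partial_y^i\partial_\theta^jb|\le C_{ij}\,\delta\,t^{(i+j-2)/2}\qquad(i+j\ge2).\tag{4.2}$$
Let $U(t,s)$ be the unitary propagator of $D_t+a^w(t,y,D_y/t)$. Fix a real $\beta_*\in C_c^\infty$ equal to $1$ on the unit ball, write $\beta_*=\beta_*(D_y/t)$, and put
$$\mathcal Te(t)=\beta_*\int_{t_0}^tU(t,s)e(s)\,ds\qquad\text{on }L^2(dt\,dy).$$

**Proposition 4.1.** *Let $\delta$ be small in terms of $d$, $K$ and the $C_{ij}$. Normalize the weights by $\|\langle y\rangle^dW\|_{L^{2p}(t^ddt\,dy)}\le1$. Then:*

* *(a) $\|W_1\mathcal T\beta_*W_2\|_{\mathcal C_q}\lesssim1$.*
* *(b) If $G(t)$ are self-adjoint and $\int_I\|G(t)U(t,t_0)f\|^2dt\le A^2\|f\|^2$ for all $f$, then $\|W\mathcal TG\|_{\mathcal C_{2q}}\lesssim A$.*

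We use the wave packet theorem of Koch and Tataru [KT1, Section 4], [MMT]. Suppose that the derivatives of order at least two of a real symbol in $(Y,\Xi)\in\mathbb R^{2d}$ are bounded, for times in $[0,1]$. Let $\mathcal U$ be the propagator of its Weyl quantization and $\Phi$ the corresponding Hamilton flow. Let $\varphi_z$ be the standard normalized Gaussian centred at $z\in\mathbb R^{2d}$. Then
$$|\langle\mathcal U\varphi_z,\varphi_{z'}\rangle|\le C_L\langle z'-\Phi(z)\rangle^{-L}\quad\text{for every }L,\tag{4.3}$$
and $C_L$ depends on finitely many of the bounds.

**Lemma 4.2.** *For each fixed $B$ and small $\delta$, Proposition 4.1(a) holds if $I\subset[R,B^2R]$, uniformly in $R$.*

*Proof.* Use the variable $\mathsf x=Ry$, with dual variable $\xi$. Put $\tau=|t-s|$ and $\tau_*=\max(\tau,1)$. Rescale time by $\tau_*$ and $\mathsf x$ by $\tau_*^{1/2}$. The derivatives of orders $(i,j)$ of the new symbol are $O(\tau_*^{1+(i-j)/2}R^{-i+(i-2)_+/2})$, hence bounded for $i+j\ge2$.

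The Gaussian coefficients of $\beta_*\delta_{\mathsf x'}$ decay rapidly away from $\{\mathsf x=\mathsf x',\ |\xi|\le C\}$. By (4.3), the kernel $\mathcal K$ of $\beta_*U(t,s)\beta_*$ therefore satisfies
$$|\mathcal K|\lesssim\int_{|\xi|\le C}\big\langle\tau_*^{-1/2}(\mathsf x-\mathsf X(\xi))\big\rangle^{-L}d\xi .$$
Here $\mathsf X(\xi)$ is the position at time $t$ of the trajectory through $(\mathsf x',\xi)$ at time $s$. Hamilton's equations give
$$|\mathsf X-\mathsf x'|\lesssim\tau,\qquad\partial_\xi\mathsf X=\int_s^t(R/t')^2H(t')\,dt'+O_B(\delta\tau).$$
Since $H$ is definite, $|\mathsf X(\xi)-\mathsf X(\xi')|\gtrsim\tau|\xi-\xi'|$. With $x=(t,\mathsf x)$ and $x'=(s,\mathsf x')$, we obtain
$$|\mathcal K|\lesssim\tau_*^{-d/2}\langle|\mathsf x-\mathsf x'|/\tau_*\rangle^{-1}\lesssim\tau^{1-d/2}|x-x'|^{-1}.$$

We now interpolate as in [FS]. Let $V(t)=\beta_*U(t,t_0)$ and $T_z=V(\partial_t+\varepsilon)^{-z}V^*$. Its kernel is $\Gamma(z)^{-1}(t-s)_+^{z-1}e^{-\varepsilon(t-s)}\mathcal K$. For $\operatorname{Re}z=0$ its $L^2$ norm is $O(e^{C|z|})$. For $\operatorname{Re}z=q/2$ its kernel is $O(e^{C|z|}|x-x'|^{(q-n-1)/2})$, because $q\ge d$. On that line, the Hardy–Littlewood–Sobolev inequality bounds $\|W_1^zT_zW_2^z\|_{\mathcal C_2}$ for simple $W_j\ge0$. Interpolate to $z=1$ and let $\varepsilon\to0$. ∎

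For distant scales we estimate wave packet coefficients along Lipschitz graphs. The device is borrowed from the anisotropic norms of hyperbolic dynamics.

**Lemma 4.3.** *There is $B=B(d,K)$ such that, for small $\delta$ and $t\ge Bs$,*
$$\|U(t,s)\|_{L^1(dy)\to L^\infty}\lesssim(ts)^{d/4}(s/t)^{d/8}.$$

*Proof.* In this proof $C$ depends only on $d$ and $K$. We may drop the constant in $a$. Extend $H$ to all later times with the same bounds, and put
$$J(t)=\int_t^\infty H(t')\,\frac{dt'}{t'^2},\qquad U_0(t)=e^{\frac i2J(t)D\cdot D},\qquad\tilde U(t,s)=U_0(t)^*U(t,s)U_0(s).$$
Then $K^{-1}\le\pm tJ(t)\le K$, and $\tilde U$ is generated by the symbol $b(t,y-J(t)\eta,\eta/t)$, where $\eta$ is dual to $y$.

At scale $T$ use the coordinates $Y=T^{1/2}y$, $\Xi=T^{-1/2}\eta$, with corresponding normalized Gaussians $\varphi^T_{Y,\Xi}$. Define
$$\mathcal N_{T,\ell}(u)=\sup_\Gamma\int|\langle u,\varphi^T_{Y,\Xi}\rangle|\,\langle Y-\Gamma(\Xi)\rangle^{-d-1}dY\,d\Xi,$$
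where $\Gamma:\mathbb R^d\to\mathbb R^d$ ranges over the $\ell$-Lipschitz maps. A Gaussian integral gives
$$|\langle U_0(T)^*\delta_y,\varphi^T_{Y,\Xi}\rangle|\le CT^{d/4}\exp\big(-|Y-TJ(T)\Xi-T^{1/2}y|^2/C\big).$$
If $\Gamma$ is $\frac1{2K}$-Lipschitz, then $\Xi\mapsto TJ(T)\Xi-\Gamma(\Xi)$ is bi-Lipschitz. Hence
$$\|U_0(t)u\|_{L^\infty}\le Ct^{d/4}\mathcal N_{t,K}(u),\qquad\mathcal N_{s,1/(2K)}(U_0(s)^*f)\le Cs^{d/4}\|f\|_{L^1}.\tag{4.4}$$

Let $T'=\rho T$, with $B\le\rho\le B^2$. Gaussians at the two scales satisfy
$$|\langle\varphi^T_{Y,\Xi},\varphi^{T'}_{Y',\Xi'}\rangle|\le C\rho^{-d/4}\exp\big(-\tfrac14|Y-\rho^{-1/2}Y'|^2-\tfrac14|\rho^{-1/2}\Xi-\Xi'|^2\big).$$
The integral of this against $\langle Y'-\Gamma(\Xi')\rangle^{-d-1}dY'd\Xi'$ is at most $C\rho^{-d/4}\langle Y-\rho^{-1/2}\Gamma(\rho^{-1/2}\Xi)\rangle^{-d-1}$. Thus
$$\mathcal N_{T',K}(u)\le C\rho^{-d/4}\mathcal N_{T,K/B}(u).\tag{4.5}$$

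Next rescale $[T,T']$ to $[0,1]$. By (4.2), the derivatives of order $i\ge2$ of the generator of $\tilde U$, in the coordinates at scale $T$, are $O_{B,i}(\delta)$. If $\delta$ is small in terms of $B$, then (4.3) holds for $L=3d+2$ with a constant *independent of $B$*, and $d\Phi$ is as close to the identity as we wish. For $B\ge8K^2$, the preimage under $\Phi$ of a $K/B$-Lipschitz graph is then a $\frac1{2K}$-Lipschitz graph. Distances to the two graphs are comparable. Consequently
$$\mathcal N_{T,K/B}(\tilde U(T',T)u)\le C\,\mathcal N_{T,1/(2K)}(u).\tag{4.6}$$

Choose $B$ with $B^{d/8}\ge C^2$. Then (4.5) and (4.6) give
$$\mathcal N_{T',K}(\tilde U(T',T)u)\le\rho^{-d/8}\mathcal N_{T,1/(2K)}(u).$$
Divide $[s,t]$ into intervals with ratios in $[B,B^2]$, iterate, and apply (4.4). ∎

*Proof of Proposition 4.1.* Split $\mathcal T\beta_*$ into the blocks $t\in[B^j,B^{j+1})$, $s\in[B^l,B^{l+1})$, with $j\ge l$. Lemma 4.2 treats $j-l\le1$.

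Otherwise put $R=B^j$, $R'=B^l$, and pass unitarily to the measure $t^ddt\,dy$. The block has $L^2$ norm $O((RR')^{1/2})$. By Lemma 4.3 its kernel is $O((RR')^{-d/4}(R'/R)^{d/8})$. Interpolation between the operator and Hilbert–Schmidt norms bounds the $\mathcal C_q$ norm of the weighted block by a constant times
$$(RR')^{\frac12-\frac1q-\frac d{2q}}(R'/R)^{\frac d{4q}}\|W_1\|_{L^q}\|W_2\|_{L^q}\lesssim(R'/R)^{\frac d{4q}}.$$
The $L^q$ norms are taken over the two slabs, and we used Hölder's inequality and $n/p=1+d/q$. Sum by (S1) for fixed $j-l$, and then sum the geometric series. This proves (a).

With $V(t)=\beta_*U(t,t_0)$ we have $VV^*=\mathcal T\beta_*+(\mathcal T\beta_*)^*$. Hence (a) gives $\|WV\|_{\mathcal C_{2q}}\lesssim1$. The operator $W\mathcal TG$ is the triangular truncation of the product of $WV$ with $e\mapsto\int_IU(t_0,s)G(s)e(s)\,ds$, and the latter has norm at most $A$. So (b) follows from (S2). ∎

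## 5. Nearly radial waves. Proof of Proposition 2.2

### 5.1. Reduction to the model

Fix a small $\delta$, depending on (H1). Take $\nu_0$ so small that $\nu\le\delta^3$. Choose $r_2=C_3\varrho$ so large that $r^{-1/2}\le\nu$ for $r\ge r_2$, and let $\psi(r)=\chi(r/C_3)$.

Take a finite partition $\sum\zeta^2=1$ on $N$. Each $\zeta$ is to be supported in $|y|<\delta/2$, in translated coordinates from a fixed atlas in which $dy$ is Lebesgue measure. Let $\tilde\zeta$ be a cutoff equal to $1$ near $\operatorname{supp}\zeta$. Extend the coefficients from each chart to $y\in\mathbb R^d$, with bounds independent of $\delta$.

We write $\theta$ both for $D_y/r$ and for its symbol. Let $\beta\in C_c^\infty(|\theta|<\delta/2)$ equal $1$ near $0$. The nearly radial parts of $v$ are
$$w=\psi\,\beta(\theta)\,\zeta v .$$
Put
$$\Theta=(\nu^2+|\theta|^2)^{1/2},\quad\|e\|_s=\|\Theta^se\|,\quad m_1=\frac\Theta{(1+\Theta)^2},\quad G=\Big(\frac{\nu+m_1}r\Big)^{1/2}.$$

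For a weight $\mathsf m(\theta)$, let $S(\mathsf m)$ consist of the symbols whose derivatives of order $i$ in $(y,\theta)$ are $O(\mathsf m\,r^{i/2})$. Since $\nu\ge r^{-1/2}$, all weights below are order functions of $r^{1/2}\theta$, uniformly in $r$. The Weyl calculus [Z, Chapter 4] thus applies at each fixed $r$. In particular, $\mathsf m^{-1/2}a^w\mathsf m^{-1/2}$ is bounded if $a\in S(\mathsf m)$, and
$$\partial_\theta a,\partial_\theta\tilde a\in S(1),\ \ \partial_ya,\partial_y\tilde a\in S(\mathsf m)\quad\Longrightarrow\quad a\#\tilde a-a\tilde a\in r^{-1}S(\mathsf m).\tag{5.1}$$

Recall that $\alpha=|\nabla r|^2$. In a chart,
$$\alpha^{-1}\tilde P=D_r^2+h^{ij}\theta_i\theta_j-1+\mathcal L+r^{-1}(D_ih^{ij})\theta_j+\mathcal L'.\tag{5.2}$$
Here $\mathcal L$ is a combination of $\theta_jD_r$, $\theta_i\theta_j$ and $1$, whose coefficients have $|\cdot|_2=O(\nu)$. The operator $\mathcal L'$ is of first order in $(D_r,\theta)$, with coefficients $O(\nu/r)$.

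Mollify the coefficients of the first four terms in $y$, at scale $r^{-1/2}$, with an even kernel. This changes $h^{ij}$ by $O(1/r)$ and the coefficients of $\mathcal L$ by $O(\nu/r)$. Denote the resulting symbol by $\tau^2+\ell_1\tau+\ell_0$, where $\tau$ is dual to $r$.

**Lemma 5.1.** *Both $\alpha^{-1}\tilde Pw$ and $(D_r^2+\ell_1^wD_r+\ell_0^w)w$ have the form $\psi\beta\zeta\alpha^{-1}\tilde Pv+e$, where $e$ is linear in $u$ and*
$$\int r\|e\|^2dr\lesssim\|u\|_{X_2}^2,\qquad\int r\|e\|_{-1/2}^2\,dr\lesssim\|u\|_X^2 .$$

*Proof.* For Lipschitz $a(y)$, Schur's test bounds $r[a,\beta]$ and $r[a,\beta]\theta_i$ on $L^2$ by $C\|\nabla a\|_\infty$. An operator $T$ is bounded for the norms $\|\cdot\|_s$, $|s|\le1$, as soon as $T$ and $(r\nu)^{-1}[D_y,T]$ are bounded on $L^2$. Since $r\nu\ge r^{1/2}$, this applies to $r[h^{ij},\beta]\theta_i$, to Lipschitz functions, and to $r$ times the mollification error of $h^{ij}$.

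Commuting (5.2) with $\psi\beta\zeta$, mollifying and changing the quantization therefore give
$$e=r^{-1}\beta_1(\theta)\zeta v'+r^{-1}\sum_jT_j\theta_j\tilde\zeta v+O_{L^2}\Big(\frac\nu r\big(\|v\|+\|v'\|+\|\Lambda v\|\big)\Big).$$
The $T_j$ are bounded for $\|\cdot\|_s$, $|s|\le1$. The multiplier $\beta_1$ is compactly supported away from $0$ and comes from differentiating $\beta(D_y/r)$ in $r$. The last term collects everything involving $\mathcal L$, $\mathcal L'$, derivatives of $\psi$, or a factor $r^{-2}$. The first estimate follows. For the second, use also $\Theta\ge\nu$, $\|\theta_jf\|_{-1/2}\le\|f\|_{1/2}$ and $\Lambda\le\Lambda_0+\Lambda^2$. ∎

For $|\theta|\le2\delta$, factor
$$\tau^2+\ell_1\tau+\ell_0=(\tau+a_+)(\tau+a_-),\qquad a_\pm=\mp1\pm\tfrac12h^{ij}\theta_i\theta_j+O(|\theta|^4+\nu).$$
Let $a_\pm^0=\mp1\pm\frac12h^{ij}(r,0)\theta_i\theta_j$. Let $b_\pm$ be $a_\pm-a_\pm^0$ times a cutoff at scale $\delta$, equal to $1$ for $|y|,|\theta|\le\delta$. Then $b_\pm$ satisfies (4.1), with constants independent of $\delta$. So Proposition 4.1 applies to $A_\pm=(a_\pm^0+b_\pm)^w$ on $[r_2,\infty)$.

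Let $\tilde\beta\in C_c^\infty(|\theta|<\delta)$ equal $1$ near $\operatorname{supp}\beta$, and put
$$\sigma=\frac{\tilde\beta}{a_--a_+},\qquad w_\pm=\pm\sigma^wD_rw\pm(\sigma a_\mp)^ww .$$
Then $w=w_++w_-$ exactly.

**Lemma 5.2.** *There are $e_\pm$, linear in $u$, with $\|e_\pm\|_{L^2(dr\,dy)}\lesssim\|u\|_X$ and*
$$(D_r+A_\pm)w_\pm=\pm\mathcal SPu+Ge_\pm,\qquad\mathcal S=\sigma^w\psi\beta\zeta\alpha^{-1}\mu^{1/2}.$$
*Moreover $\|G^{-1}\mathcal Sf\|_{L^2(dr\,dy)}\lesssim\|f\|_{Y^*}$.*

*Proof.* On symbols, $(\tau+a_\pm)\,\sigma\,(\tau+a_\mp)=\sigma\,(\tau^2+\ell_1\tau+\ell_0)$. Besides the term $\sigma^we$ from Lemma 5.1, three kinds of errors arise on quantizing this identity.

* The symbols depend on $y$ only through terms of size $|\theta|^2+\nu$. By (5.1), the composition errors lie in $r^{-1}S(\Theta)$.
* The $r$-derivatives of $\sigma$ and $\sigma a_\mp$, at fixed $\eta=r\theta$, lie in $r^{-1}S(\Theta)$.
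* Replacing $a_\pm$ by $a_\pm^0+b_\pm$ changes symbols only at a positive distance from $\operatorname{supp}\zeta\times\operatorname{supp}\beta$. It costs $O(r^{-2})(\|v\|+\|v'\|)$ in $L^2$.

Each error symbol contains a factor $\sigma$, so it decays rapidly in $\theta$ and lies in $S(G^2)$. It acts on $w$ or $w'$, and $\|Gw\|+\|Gw'\|\lesssim\|u\|_X$ in $L^2(dr\,dy)$. Finally, $\|G^{-1}\sigma^we\|\lesssim r^{1/2}\|e\|_{-1/2}$. This treats the term from Lemma 5.1. It also gives the last assertion, by duality from $\|(\nu+\Lambda_0)^{1/2}\zeta\alpha^{-1}e\|\lesssim\|e\|_{1/2}$. ∎

### 5.2. The gain of half an angular derivative

**Lemma 5.3.** *Let $m=\Theta/(1+\Theta)$. If $\delta$ is small and $(D_r+A_\pm)\mathsf w=e$ on $[r_2,\infty)$, then*
$$\int\|G\mathsf w\|^2dr\lesssim\|\mathsf w(r_2)\|^2+\int\frac\nu r\|\mathsf w\|^2dr+\int|\langle e,m\mathsf w\rangle|\,dr.$$

*Proof.* We have
$$\partial_r\langle m\mathsf w,\mathsf w\rangle=\langle(m'+i[b_\pm^w,m])\mathsf w,\mathsf w\rangle+2\operatorname{Re}\langle ie,m\mathsf w\rangle.$$
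By (2.2), $rm'\le-m_1+2\nu$. The definition of $b_\pm$ and (4.2) show that $\partial_yb_\pm\in S(\delta m_1+\nu/\delta)$, uniformly in $\delta$. Also $\partial_\theta m\in S(1)$. By (5.1), the commutator term is at most $Cr^{-1}\langle(\delta m_1+\nu/\delta)\mathsf w,\mathsf w\rangle$, with $C$ independent of $\delta$. Take $C\delta\le\frac12$ and integrate. ∎

For $e=0$, unitarity and (2.2) show that $G$ satisfies the hypothesis of Proposition 4.1(b), with $A\lesssim1$.

*Proof of Proposition 2.2(b).* Apply Lemma 5.3 to $w_\pm$, which vanish at $r_2$. The extra factor $m$ gives
$$\|Gmw_\pm\|_{L^2(dr\,dy)}\lesssim\|r^{-1/2}\Theta w_\pm\|_{L^2(dr\,dy)}\lesssim\|u\|_{X_2}.$$
By Lemma 5.2, therefore,
$$\int\|Gw\|^2dr\lesssim\|u\|_{X_2}^2+(\|f\|_{Y^*}+\|u\|_X)\|u\|_{X_2}+\varepsilon\|u\|_{H^1}^2 .$$
For $r\ge2r_2$ we have $\|v-\sum\zeta w\|\lesssim\|\Lambda_0v\|$. Hence $\|u\|_Y^2\lesssim\|u\|_{X_2}^2+\sum\int\|Gw\|^2dr$. Lemmas 3.1 and 3.3 now give $\|u\|_X^2\lesssim\mathcal D+\mathcal D^{1/2}\|u\|_X$. Thus $\|u\|_X^2\lesssim\mathcal D$, which is the claim. ∎

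## 6. The parametrix. Completion of the proof of Theorem 1

### 6.1. A single scale

Let $M_\varrho=\{r\le4\varrho\}$, and let $M_R=\{R\le r\le4R\}$ for $R=2^j\varrho$, $j\ge1$.

**Lemma 6.1.** *There are operators $E_R,F_R$ on $M_R$ such that $u=E_RPu+F_Ru$ for $u\in H^2$ supported in $M_R$, and*
$$\|W_1E_RW_2\|_{\mathcal C_q}\lesssim1,\qquad\|WE_R\|_{\mathcal C_{2q}}\lesssim R^{1/2},\qquad\|WF_R\|_{\mathcal C_{2q}(H^1,L^2)}\lesssim R^{-1/2}.$$

*Proof.* For bounded $R$, write $u=(\Delta+1)^{-1}(Pu+2u)$ and use Lemma 2.1.

Let $R$ be large. Errors in $P$ that are $O(1/R):H^1\to L^2$ can be put into $F_R$, by the second bound. A partition of unity therefore reduces us to $P=D_ig^{ij}D_j-1$ on $\mathbb R^n$, with $u$ supported in $|x|<\delta\rho$. Here $\rho$ is a small fixed multiple of $R$, and
$$|\partial^i(g^{-1}-I)|\le\delta^3(\delta\rho)^{-i}\qquad(i\le2).$$
Let $\mathsf p(x,\xi)$ be the symbol with coefficients mollified at scale $\rho^{1/2}$. Mollification changes the coefficients and their gradients by $O(1/R)$. Composition errors are also $O(1/R)$, since each contains an $x$-derivative.

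Write $1=\chi_\infty(\xi)+\sum\chi_l(\xi)$, where $\chi_\infty$ vanishes near the characteristic set and each $\chi_l$ is supported within $\delta/2$ of a unit vector. The operator $Q_\infty=(\chi_\infty/\mathsf p)(x,D)$ maps $H^{-1}$ to $H^1$, and $\chi_\infty(D)=Q_\infty P+O(1/R)_{H^1\to H^1}$. Lemma 2.1 treats this part.

For $\chi_l$, rotate so that the unit vector is $e_1$. Near its support, $\mathsf p=\mathsf e\cdot(\xi_1+a(x,\xi'))$, where $\mathsf e$ is elliptic and $a=-1+\frac12|\xi'|^2+O(\delta^3)$. Cut off the last term to $|\xi'|\le2\delta$. In the variables $t=\rho+x_1$, $y=x'/\rho$, the resulting symbol satisfies the hypotheses of Section 4.

Let $Q=\beta_0(D')(\chi_l/\mathsf e)(x,D)$, where $\beta_0$ equals $1$ for $|\xi'|\le\delta$ and vanishes for $|\xi'|\ge2\delta$. Then
$$(D_1+a^w)\chi_l(D)=QP+O(1/R)_{H^1\to L^2}.$$
Multiply $\chi_l(D)u$ by a cutoff in $x_1$ at scale $\delta\rho$ and apply Duhamel's formula. The bounds follow from Proposition 4.1, with $G=1$ and $A\lesssim R^{1/2}$, and from (S3) applied to $\langle y\rangle^dQ\mathbf 1_{|x|<\delta\rho}$. ∎

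### 6.2. Proof of Proposition 2.3

Split $u=u^{\rm rad}+u^{\rm tr}$, where $u^{\rm rad}=\mu^{-1/2}\sum\zeta w$. Since $w=\beta_*w$, Lemma 5.2 and Duhamel's formula give
$$u^{\rm rad}=i\mu^{-1/2}\sum_{\zeta,\pm}\zeta\,\mathcal T_\pm\big(\pm\mathcal SPu+Ge_\pm\big).$$
We put the first term into $E$ and the second into $F$. Both $\mathcal C_{2q}$ bounds follow from Lemma 5.2 and Proposition 4.1(b). The frequency supports of $\sigma$ and $\beta$ imply $\mathcal S=\beta_*\mathcal S$. So the $\mathcal C_q$ bound follows from Proposition 4.1(a), and from (S3) applied to $\langle y\rangle^d\sigma^w\beta\zeta$ at each $r$.

Now consider $u^{\rm tr}$. For $r\ge2r_2$ it equals $\mu^{-1/2}\sum\zeta(1-\beta)\zeta v$. By Lemma 5.1 and one further commutation with $\zeta$, we have $Pu^{\rm tr}=SPu+\mathcal Zu$, where $S$ is the identity plus an operator as in (S3), and
$$\sum_R\Big(R\|\mathcal Zu\|_{L^2(M_R)}^2+R^{-1}\|u^{\rm tr}\|_{H^1(M_R)}^2\Big)\lesssim\|u\|_{X_2}^2,\qquad\sum_RR\|Sf\|_{L^2(M_R)}^2\lesssim\|f\|_{Y^*}^2.$$
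Let $\chi_R$ be a dyadic partition of unity subordinate to the $M_R$. Lemma 6.1 gives
$$u^{\rm tr}=\sum_RE_R\chi_RSPu+\sum_R\Big(E_R\big(\chi_R\mathcal Zu+[P,\chi_R]u^{\rm tr}\big)+F_R\chi_Ru^{\rm tr}\Big).$$
We put the first sum into $E$ and the second into $F$. The three bounds follow from Lemma 6.1, (S1) and (S3).

Finally, $\mathcal T_\pm$ integrates outwards in $r$, and $E_R$ acts within $M_R$. This gives the support property of $E$. Proposition 2.3, and hence Theorem 1, is proved. ∎

## 7. Spectral projections and eigenvalues. Proofs of Theorems 2 and 3

The bound (1.1) with $p=\frac n2$ shows that $\Delta_g$ has no eigenvalues.

*Proof of Theorem 2.* By dyadic decomposition we may assume $b\le2a$. Let $\Pi=\mathbf 1_{[a,b]}(\sqrt{\Delta_g})$. For $p\ge\frac n2$, the claim follows from (1.1) and Stone's formula. In particular $\|\Pi\|^2_{L^2\to L^{2n/(n-2)}}\lesssim(b-a)a$.

The Sobolev inequality holds on $M$, by (2.1) and the charts of Lemma 2.1. Nash's argument then gives $\|e^{-t\Delta_g}\|_{L^s\to L^\infty}\lesssim t^{-n/(2s)}$. Taking $t=a^{-2}$, we obtain $\|\Pi\|_{L^2\to L^\infty}^2\lesssim(b-a)a^{n-1}$. Hence $\|W\Pi\|_{\mathcal C_2}^2\lesssim(b-a)a^{n-1}\|W\|_{L^2}^2$, which is the case $p=1$. Interpolation gives the remaining exponents. ∎

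*Proof of Theorem 3.* The arguments of [GHK, Sections 6 and 7] use the manifold only through five facts: the Sobolev inequality, Rellich's theorem, the absence of eigenvalues of $\Delta_g$, the estimate (1.1), and the Lebesgue space resolvent bound equivalent to its operator norm version. All five hold here, so those arguments apply unchanged. ∎

## 8. Sharpness of the hypotheses. Proof of Theorem 4

Let $h_0$ be the round metric. Note that the best constant in (1.1) is invariant under dilation of the metric.

### 8.1. Thin waveguides

Write $x=(t,z)\in\mathbb R\times\mathbb R^d$ and fix $z_0$ with $2\le|z_0|\le3$. On the line $z=z_0$, the angular part of $dt$ has squared length $s(t)=|z_0|^2/(t^2+|z_0|^2)$. Let $\chi_0$ be a standard cutoff, equal to $1$ on the unit ball. For $\omega\ge1$ and small $\delta$ put
$$h=\frac{h_0}{1+\phi},\qquad\phi=\frac{\omega^2|z-z_0|^2}{s(t)}\,\chi_0(t)\,\chi_0\Big(\frac{z-z_0}\delta\Big).$$
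Then $\|\phi\|_{C^2}\lesssim\omega^2$ and $\|\phi\|_{C^{1,\alpha}}\lesssim\omega^2\delta^{1-\alpha}$.

Fix a nonzero $\psi\in C_c^\infty(-1,1)$, and let
$$u=e^{i\tau t}\psi(t)\,e^{-\tau\omega|z-z_0|^2/2}\,\chi_0\big(2(z-z_0)/\delta\big),\qquad E=\tau^2+d\tau\omega+i\tau.$$
On $u$, the perturbation of the Laplacian acts as the potential $\tau^2\omega^2|z-z_0|^2$, up to an error $O_{\omega,\delta}(\tau^{1/2})\|u\|$. The Gaussian is the ground state for this potential. Hence $\|(\Delta_g-E)u\|\le C\tau\|u\|$ for large $\tau$, with $C$ independent of $\omega$ and $\delta$.

Suppose that (1.1) holds in operator norm for $p=\frac{n+1}2$, with constant $A$. The resolvent identity gives $\|(\Delta_g-E)^{-1}\|_{L^2\to L^{2p'}}^2\lesssim A\tau^{-1-2/(n+1)}$. Therefore
$$(\tau\omega)^{\frac d{n+1}}\lesssim\frac{\|u\|_{L^{2p'}}^2}{\|u\|^2}\lesssim A\,\tau^{\frac d{n+1}}.$$
Thus $A\gtrsim\omega^{d/(n+1)}$ for every metric containing this waveguide or a dilate of it.

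For (1), insert waveguides with $\omega_j=j$ and $\delta_j=\epsilon2^{-j}$ in disjoint parallel tubes. For (2), insert waveguides with $\omega_j=j$ and $\delta_j=\epsilon j^{-3}$, dilated by factors $R_j$. Let the $R_j$ grow so fast that the waveguides are disjoint and $\Omega\ge Cj^2$ on the $j$-th. In both cases $A=\infty$. For small $\epsilon$, (H2) holds for all $r>0$. So $r^2$ is uniformly convex along geodesics, and none is trapped.

### 8.2. Nearly cylindrical pieces

For (3), take $g=dr^2+f(r)^2h_0$, where $f(r)=r$ near $0$, $f\asymp r$, $f'>0$ and $|f^{(i)}|\lesssim r^{1-i}$. Arrange also that $R_j^{-1}f(R_jr)\to1$ in $C^\infty[1,2]$ along a sparse sequence $R_j\to\infty$. Since $r^2$ is strictly convex, $g$ is non-trapping.

Put $s=2p'$. The estimate (1.1) would imply
$$\|u\|_{L^s}\le Cz^{-1+\frac n{2p}}\|(\Delta_g-z)u\|_{L^{s'}}\qquad(u\in C_c^\infty,\ z>0).$$
By dilation and passage to the limit, the same inequality would hold on the cylinder $(1,2)\times\mathbb S^{n-1}$. Take $u=\psi(r)Y_l$, with $\psi\in C_c^\infty(1,2)$, $Y_l=(y_1+iy_2)^l$ and $z=l(l+n-2)$. Then $(\Delta-z)u=-\psi''Y_l$. As $p\ge\frac n2$, we get $\|Y_l\|_{L^s}\lesssim\|Y_l\|_{L^{s'}}$. This is false as $l\to\infty$, because $Y_l$ concentrates on a great circle and $s>s'$. ∎
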